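\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\def\flipped#1{{\overline{#1}}}

\begin{document}

\title{A short proof of the average-case bounds\\ in pancake sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stack of pancakes has to be ordered by size by repeatedly turning over its upper part.
If the pancakes are burnt on one side, they must also end with that side down.
Cibulka showed that on average $7n/4+5$ flips suffice for $n$ burnt pancakes and
$17n/12+9$ flips for $n$ unburnt ones, using two algorithms with separate case analyses.
We derive both bounds from one algorithm by a symmetry argument.

Small changes to the algorithm lower the bounds to $13n/8+O(1)$ and $65n/48+O(1)$.
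\end{abstract}

\emph{Keywords\/}: Pancake sorting, Burnt pancakes, Prefix reversals, Random permutations

\section{Introduction}

The pancake problem~\cite{Dweighter} concerns a stack of pancakes of sizes $1,\dots,n$.
A \emph{flip} lifts some number of pancakes from the top and puts them back upside down.
The task is to make the sizes increase from top to bottom with few flips.
In the \emph{burnt version} every pancake has one burnt side, and the target is the
sorted stack $I_n$ in which all burnt sides face down.

Most work deals with the worst case. Gates and Papadimitriou~\cite{GatesPapad} proved that
$(5n+5)/3$ flips are always enough in the unburnt version and $2n+3$ in the burnt one.
Chitturi et al.~\cite{Chitturi} lowered the first bound to $18n/11+O(1)$, and
Cohen and Blum~\cite{CohenBlum} lowered the second to $2n-2$ for $n\geq 10$.

The average over all stacks was studied by Cibulka~\cite[Theorems 6 and 8]{Cibulka}.
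He gave a deterministic algorithm with at most $7n/4+5$ flips on average for burnt pancakes,
and a randomized one with at most $17n/12+9$ for unburnt pancakes.
The first proof lists eight configurations in which the top pancake cannot be joined to a
neighbour in size by one flip, and inserts corrective flips in two of them to keep the stack
uniformly distributed. The second proof treats a different algorithm in four cases, obtains a
recurrence in two variables, and bounds it by an auxiliary function verified by induction.

We prove both theorems, with smaller additive constants, using a single polynomial-time
algorithm. The \emph{lower} side of the top pancake can always be joined to its neighbour in
two flips, and this keeps the stack uniformly random. On a set of stacks that is invariant
under turning over the top pancake, the first of the two flips does just that.
There it can be left out without changing the distribution. Both constants come from the
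probability of this one event:
\[
\frac74=2-\frac14
\qquad\text{and}\qquad
\frac{17}{12}=2-\frac14\left(1+1+\frac13\right).
\]
The proofs are in Sections~\ref{sec:burnt} and~\ref{sec:unburnt}.
Section~\ref{sec:concl}, on which they do not depend, improves both leading constants.

Several ingredients come from~\cite{Cibulka}: contracting joined pancakes, reading the sizes
cyclically at the price of four final flips, and the aim of preserving uniformity.
Both of our two-flip moves appear there too, and joining in two flips goes back
to~\cite{GatesPapad,CohenBlum}. Our pairing of sides is a cyclic form of the grey edges of the
breakpoint graph of Bafna and Pevzner~\cite{BafnaPevzner}, which Labarre and
Cibulka~\cite{LabarreCibulka} applied to burnt pancakes. Revealing it one pair at a time is the
standard principle of deferred decisions. No result of these papers is assumed below.

\section{Terminology and notation}

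Stacks are written from left to right, starting at the top. An \emph{$i$-flip} turns over the
top $i$ pancakes, and $\flipped X$ is the substack $X$ turned upside down.

The burnt side of pancake $i$ and the unburnt side of pancake $i+1$ (modulo $n$) are
\emph{partners}. When two partners touch, we may \emph{contract} their pancakes into one
pancake, which is never split again and whose two outer sides keep their partners.

In the unburnt version we toss a fair coin for each pancake to decide which of its sides is
called burnt. An original unburnt pancake is \emph{loose} until it takes part in a contraction.
A loose pancake can be turned over in place for free, by exchanging the names of its sides.
In the burnt version no pancake is loose. A side is \emph{open} if it faces up or belongs to a
loose pancake.

In a stack of $m$ pancakes we identify a side by its position and its direction, up or down.
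A \emph{ring} is a partition of these $2m$ sides into pairs that links the $m$ pancakes into a
single cycle. The pairs of partners always form a ring. In both versions the ring of a random
input is uniformly distributed, because every ring comes from exactly $2n$ burnt stacks, one for
each choice of the side that is the burnt side of pancake~$1$.

\begin{observation}
\label{obs:ring}
Let $m\geq 2$.
\begin{enumerate}[(a)]
\item Any fixed way of rearranging and turning over the pancakes permutes the set of rings.
\item Contraction maps the rings in which two given touching sides are partners bijectively
onto the rings on $m-1$ pancakes.
\item In a uniformly random ring, the partner of a given side of the top pancake is uniform
among the sides of the other pancakes. If $m\geq3$, the two partners of the top pancake form a
uniformly random ordered pair of sides of two different pancakes below it.
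\end{enumerate}
\end{observation}

\begin{proof}
The map in (a) is inverted by undoing the rearrangement, and the map in (b) by splitting the
contracted pancake. Part (c) follows from (a) applied to the pancakes below the top one.
\end{proof}

\section{Algorithm for the burnt version}
\label{sec:burnt}

\begin{theorem}
\label{thm:burnt}
Stacks of $n$ burnt pancakes can be sorted by a deterministic algorithm whose average number
of flips is at most
\[
\frac74n+\frac52.
\]
\end{theorem}

\begin{proof}
Until the last paragraph of the proof we allow loose pancakes, so that the argument
covers both versions. While the stack has $m\geq 2$ pancakes, the algorithm performs the
following \emph{round}, in which $A$ denotes the top pancake.

\begin{enumerate}[Step 1.]
\item If the partners of both sides of $A$ are open, do a $1$-flip.
\item Let $y$ be the partner of the side of $A$ that now faces down, and let $y$ belong to the
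pancake $B$ at position $j$. If $y$ is open, make it face up (turning $B$ for free if needed),
and do a $1$-flip and a $(j-1)$-flip:
\[
(A,X,B,Y)\rightarrow(\flipped A,X,B,Y)\rightarrow(\flipped X,A,B,Y).
\]
Otherwise $y$ faces down. Do a $j$-flip and a $(j-1)$-flip:
\[
(A,X,B,Y)\rightarrow(\flipped B,\flipped X,\flipped A,Y)\rightarrow(X,B,\flipped A,Y).
\]
Now $y$ touches its partner. Contract $A$ and $B$.
\end{enumerate}

If Step 1 does a $1$-flip, then $y$ is open and Step 2 begins with another $1$-flip.
These two flips cancel and we omit them both. Such a round is \emph{cheap} and costs one flip.
Every other round costs two.

After $n-1$ rounds a single pancake remains. It consists of a cyclic shift of $I_n$, possibly
upside down. So at most one flip gives a stack $(P,Q)$ with $(Q,P)=I_n$, and we finish by
\[
(P,Q)\rightarrow(\flipped P,Q)\rightarrow(\flipped Q,P)\rightarrow(Q,P).
\]
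Let $p_m$ be the probability that the round with $m$ pancakes is cheap. The average number
of flips is then at most
\begin{equation}
\label{eq:cost}
2n+2-\sum_{m=3}^n p_m.
\end{equation}

Let $R_m$ be the ring and $L_m$ the set of positions of the loose pancakes at the moment when
the stack first has $m$ pancakes.

\begin{lemma}
\label{lem:uniform}
The ring $R_m$ is uniformly distributed and independent of $L_m$.
For $m\geq2$, so is the ring obtained from it by Step 1.
\end{lemma}

\begin{proof}
We know that $R_n$ is uniform, and $L_n$ is not random. Assume the claim about $R_m$ for some
$m\geq2$ and condition on $L_m$. Turning $A$ over does not affect the condition tested in
Step 1. Hence Step 1 is an involution on the set of rings, and the ring stays uniform.

Now condition also on $y$. The ring is then uniform among those that pair $y$ with the lower
side of $A$, and Step 2 is a fixed rearrangement followed by the contraction of this pair.
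By Observation~\ref{obs:ring}(a) and~(b), $R_{m-1}$ is uniform for all values of $L_m$ and $y$.
As these values determine $L_{m-1}$, the ring $R_{m-1}$ is independent of $L_{m-1}$.
\end{proof}

In the burnt version a round is cheap exactly when both partners of $A$ face up.
By Lemma~\ref{lem:uniform} and Observation~\ref{obs:ring}(c), $p_m=1/4$ for $m\geq3$.
Thus \eqref{eq:cost} is at most $2n+2-(n-2)/4=7n/4+5/2$.
\end{proof}

\section{Randomized algorithm for the unburnt version}
\label{sec:unburnt}

\begin{theorem}
\label{thm:unburnt}
Stacks of $n$ unburnt pancakes can be sorted by a randomized algorithm whose number of flips,
averaged over the stacks and the coin tosses, is at most
\[
\frac{17}{12}n+\frac{11}{4}.
\]
\end{theorem}

\begin{proof}
One flip is enough for $n\leq2$, so let $n\geq3$. We toss the coins and run the same
algorithm. It remains to find how often pancakes are loose.

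\begin{lemma}
\label{lem:loose}
The distribution of $L_m$ is invariant under permutations of the positions.
For $r\leq m$ and $r<n$, any $r$ given positions all belong to $L_m$ with probability
\[
q_r(m)=\binom{m-1}{r}\Big/\binom{n-1}{r}.
\]
\end{lemma}

\begin{proof}
For $m=n$ all pancakes are loose. Assume the lemma for some $m\geq2$.
By Lemma~\ref{lem:uniform} and Observation~\ref{obs:ring}(c), the side $y$ is independent of
$L_m$ and its position $j$ is uniform in $\{2,\dots,m\}$. Condition on $y$ and on whether $B$ is
loose. This decides whether Step 2 reverses $X$. The distribution of $L_m$ is still invariant
under permutations that fix $j$, so reversing $X$ has no effect on the distribution of $L_{m-1}$.

Therefore $L_{m-1}$ is distributed as if we removed the top pancake and made one of the
other $m-1$ pancakes non-loose, choosing it uniformly and independently of $L_m$.
This preserves the invariance and gives $q_r(m-1)=\frac{m-1-r}{m-1}\,q_r(m)$, as required.
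\end{proof}

Let $m\geq3$ and let $u$ and $v$ be the indicators that the partners of the upper and the lower
side of $A$, respectively, lie on loose pancakes at the start of the round.
By Lemma~\ref{lem:uniform} and Observation~\ref{obs:ring}(c), the positions of these partners
are distinct and independent of $L_m$. Given the positions and $L_m$, each partner faces up
independently with probability $1/2$. Hence
\[
p_m=\mathbb E\left[\frac{1+u}{2}\cdot\frac{1+v}{2}\right]=\frac{1+2q_1(m)+q_2(m)}{4}.
\]
The identity $\sum_{m=1}^{n}\binom{m-1}{r}=\binom{n}{r+1}$ gives
\[
\sum_{m=3}^n q_1(m)=\frac n2-\frac1{n-1}\geq\frac{n-1}2
\qquad\text{and}\qquad
\sum_{m=3}^n q_2(m)=\frac n3.
\]
So \eqref{eq:cost} is at most
\[
2n+2-\frac14\left((n-2)+(n-1)+\frac n3\right)=\frac{17}{12}n+\frac{11}{4}.\qedhere
\]
\end{proof}

\section{Conclusions}
\label{sec:concl}

Theorems~\ref{thm:burnt} and~\ref{thm:unburnt} imply the two upper bounds of~\cite{Cibulka} for
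every $n$. In each version one more flip can sometimes be saved.

\begin{theorem}
For $n\geq4$, the bound in Theorem~\ref{thm:burnt} can be replaced by $13n/8+3$ and the bound in
Theorem~\ref{thm:unburnt} by $65n/48+3$.
\end{theorem}

\begin{proof}
In the burnt version, suppose that at the start of a round the partner of the upper side of $A$
faces up at position $i$, and the partner of its lower side faces down at a position $j>i$.
For a uniform ring with $m\geq3$ this has probability $1/8$, and the round is not cheap.
We replace it by a single $(i-1)$-flip, followed by the contraction of $A$ with the pancake at
position $i$. For fixed $i$ and $j$, Observation~\ref{obs:ring}(a) and~(b) show that the old and
the new round both map the rings in question bijectively onto the same set. It consists of the
rings on $m-1$ pancakes that pair the upper side at position $i-1$ with the lower side at
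position $j-1$. Thus $R_{m-1}$ remains uniform, and we save $(n-2)/8$ flips on average.

In the unburnt version, a $1$-flip of a loose pancake can be replaced by a free turn.
This saves a flip whenever $A$ is loose and, of its two partners, only that of the lower side is
open. Let $w$ be the indicator that $A$ is loose. For $m\geq3$ the saving has probability
\[
\mathbb E\left[w\cdot\frac{1-u}{2}\cdot\frac{1+v}{2}\right]=\frac{q_1(m)-q_3(m)}{4}.
\]
Since $\sum_{m=3}^n q_3(m)=n/4$, we save at least $(n-2)/16$ flips on average.
\end{proof}

These constants are unlikely to be optimal. In the experiments reported in~\cite{Cibulka}, the
algorithms of Gates and Papadimitriou use about $1.5n$ flips on random burnt stacks and about
$1.24n$ on unburnt ones. For burnt pancakes Cibulka also proved that every algorithm needs
$n+\Omega(n/\log n)$ flips on average, and conjectured that $n+O(n/\log n)$ can be achieved.
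Our argument does not settle this conjecture.

\end{document}
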